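\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{problem}[subsection]{Problem}
\newcommand\C{{\bf C}}
\newcommand\PP{{\bf P}}
\newcommand\Gr{{\bf G}}
\newcommand\cE{\mathcal E}
\newcommand\cI{\mathcal I}
\newcommand\cO{\mathcal O}
\newcommand\cV{\mathcal V}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\hO{\widehat\Omega}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Sums of ten cubes and Hilbert squares of $K3$ surfaces of genus 8}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iliev and Ranestad proved that the variety $VSP(F,10)$ of a general cubic
4-fold $F$ is a smooth symplectic 4-fold, deformation equivalent to the
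Hilbert square of a $K3$ surface $S$ of genus 8, and that it is isomorphic to
this Hilbert square when $F$ is the apolar cubic of a general $S$. We give a
short proof of both statements. The apolar schemes are constructed as
degeneracy loci on quadric surfaces, and a connectedness argument based on
Sylvester's pentahedron shows that they exhaust the variety. The proof needs
neither a classification of apolar schemes nor a computer.
\end{abstract}
\maketitle

\section{The apolar cubic 4-fold of a $K3$ surface and its variation}

\subsection{}\label{s:G}
We work over $\C$, and $\PP(E)$ is the space of lines in a vector space $E$.
Consider $G=\Gr(2,V)\subset\PP(\wedge^2V)$, where $\dim V=6$. The following
facts are classical. The secant lines of $G$ fill the cubic hypersurface $K$
defined by the Pfaffian $m$. The ideal $I$ of $G$ is generated by the 15
partials of $m$, or equivalently by the components of $w\wedge w\in\wedge^4V$.
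The coordinate ring $A_G$ is Gorenstein, with Hilbert series
$(1+6t+6t^2+t^3)/(1-t)^9$.

\subsection{}\label{s:F}
Let $W\subset\wedge^2V$ be a subspace of dimension 6 with
$\PP(W)\cap G=\emptyset$, and let $L=W^\perp\subset\wedge^2V^*$. Put
$$S=\PP(L)\cap\Gr(2,V^*),\qquad F'=\PP(W)\cap K.$$
For general $W$ the cubic $F'$ is smooth, by Bertini's theorem, and $S$ is a
general $K3$ surface of genus 8 (cf.\ \cite{Mu}).

We regard elements of $\Sym^3W$ as linear forms on $\Sym^3W^*$, so that $l^3$
is evaluation at $l\in W$. The ring $A_G/(L)=\Sym W^*/(I|_W)$ is Artinian
Gorenstein with Hilbert function $(1,6,6,1)$. Thus there is a form
$f\in\Sym^3W$, unique up to scalar, with kernel $I_3|_W$, and the sequence
\begin{equation}\label{e:gor}
0\to I_2|_W\to\Sym^2W^*\to W\to0,\qquad q\mapsto\bigl(x\mapsto f(xq)\bigr),
\end{equation}
is exact. As in \cite{IR}, the hypersurface $F(S)=Z(f)\subset\PP(W^*)$ is
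called the apolar cubic of $S$.

\subsection{}
To vary $f$, we fix $W$ as an abstract vector space and move its embedding. Let
$\cE\subset\Hom(W,\wedge^2V)$ be the open set of embeddings for which $\PP(W)$
misses $G$. It has dimension 90, and \ref{s:F} defines a morphism
$$a:\cE\to\PP(\Sym^3W).$$
A cotangent vector at $[f]$ is a cubic $g\in\Sym^3W^*$ with $f(g)=0$.

\begin{lemma}\label{l:conormal}
A cotangent vector $g$ that annihilates the image of $da$ at a point of $\cE$
is a multiple of the equation $m|_W$ of $F'$.
\end{lemma}

\begin{proof}
Lift $g$ to $\tilde g\in I_3$. For $x\in W^*$ and $v\in\wedge^2V$, consider the
embeddings $\iota_t(w)=w+tx(w)v$ and their apolar forms $f_t$. We
differentiate $f_t(\iota_t^*\tilde g)=0$ at $t=0$. Since $\dot f_0(g)=0$, this
gives $f(x\cdot\partial_v\tilde g|_W)=0$. By \eqref{e:gor}, all partials of
$\tilde g$ lie in $I+(L)$. If $h_1,\dots,h_9$ is a basis of $L$, we may
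therefore write
\begin{equation}\label{e:dg}
d\tilde g\equiv\sum h_i\theta_i\pmod I,
\end{equation}
where the $\theta_i$ are 1-forms on $\wedge^2V$ with linear coefficients. We
claim that one can take $\theta_i=dq_i$ with $q_i\in I_2$. Granting this, the
cubic $\tilde g-\sum h_iq_i$ is singular along $G$. It then vanishes on every
secant line, so it is a multiple of $m$, and we conclude by restricting to $W$.

To prove the claim, let $\widehat G$ be the punctured affine cone over $G$. The
1-forms of degree $k$ on $\widehat G$, with $\deg dx=1$, are the sections of
$\hO(k)$, where $\hO$ is the nonsplit extension
$$0\to\Omega_G\to\hO\to\cO_G\to0.$$
By Bott's theorem \cite{Bo}, $H^1(\Omega_G)=\C$, while $H^i(\Omega_G(1-i))=0$
for $i=0$ and $2\le i\le7$. (The shifted weight of $\Omega_G(k)$ is
$(k+5,k+3,4,2,1,0)$. It has a repeated entry for $k=1,-1,\dots,-5$, one
inversion for $k=0$, and eight for $k=-6$.) As line bundles on $G$ have no
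intermediate cohomology, it follows that
$$H^0(\hO(1))=\{dy\mid y\in\wedge^2V^*\},\qquad
H^i(\hO(1-i))=0\quad(1\le i\le7).$$
The $h_i$ have no common zero on $G$, so the Koszul complex with terms
$\wedge^jL\otimes\hO(3-j)$, $0\le j\le9$, is exact. Its term of index $i+2$ has
no $H^i$ for $i\ge1$. Hence
$$\wedge^2L\otimes H^0(\hO(1))\to L\otimes H^0(\hO(2))\to H^0(\hO(3))$$
is exact.

Now $\sum h_i\theta_i$ pulls back to zero on $\widehat G$. So
$\theta_i=\sum_jh_j\,dy_{ij}$ on $\widehat G$, for some linear forms
$y_{ij}=-y_{ji}$. Subtracting these sums from the $\theta_i$ does not affect
\eqref{e:dg}, so we may assume that each $\theta_i$ pulls back to zero on
$\widehat G$. The same then holds for the constant 2-form $d\theta_i$. The
constant 2-forms with this property form a proper submodule of the irreducible
$GL(V)$-module $\wedge^2(\wedge^2V^*)$, whence $d\theta_i=0$. Thus
$\theta_i=dq_i$ for a quadric $q_i$, and $q_i\in I$ by Euler's formula.
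\end{proof}

\subsection{}
The two theorems, \ref{t:K3} and \ref{t:general}, are due to Iliev and Ranestad
\cite{IR}. They appear in Section 3, after the construction of apolar schemes
in Section 2. We take the second one in its corrected form: the further
assertion in \cite[Theorem 3.17]{IR}, that the general $VSP(F,10)$ is the
variety of lines of a cubic, was withdrawn in \cite{IR2}. The later papers
\cite{RV,Je} quote the theorems from \cite{IR}, and we know of no other proof.

From \cite{IR} we keep the idea of specializing to $F(S)$, the quadric surface
attached to a secant line of $S$, and the use of a parameter count to exclude
lines. No result of that paper is used. The proof there computes the preimages
of lines, planes and quadric surfaces under the Cremona transformation
$w\mapsto w\wedge w$, and then classifies the 10-secant 3-spaces of the image
of $\PP(W)$. It relies on a computer for the invariants of these preimages and
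for the rank of a differential. Here one exact sequence on the quadric gives
the length and the apolarity of the schemes, Lemma \ref{l:conormal} gives the
rank at every point, and Lemma \ref{l:irred} makes the classification
unnecessary.

\section{Ten points on a quadric surface}

\subsection{}\label{s:X}
For $[\eta]\in G$, let $P\subset V$ be the corresponding 2-space, and put
$\bar V=V/P$ and $T=P\wedge V$. Then $\dim T=9$, and multiplication by $\eta$
identifies $\wedge^2\bar V=\wedge^2V/T$ with a subspace of $\wedge^4V$. Let
$$B=\eta\wedge W\subset\wedge^2\bar V,\qquad X=\{[\eta]\in G\mid\dim B\le4\}.$$
The locus $\cX\subset\cE\times G$ where $\dim B=4$ is smooth of codimension 4.
The locus where $\dim B\le3$ has codimension 9, so it does not dominate $\cE$.
Moreover, the lines of $\Gr(2,V^*)$ depend on 11 parameters, and containing one
of them imposes 12 conditions on $\PP(L)$. After replacing $\cE$ by a dense
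open subset, we may therefore assume:
\begin{itemize}
\item $F'$ and $S$ are smooth, and $S$ is a surface containing no line;
\item $\dim B=4$ at every point of $X$;
\item the projection $\cX\to\cE$, whose fiber is $X$, is smooth.
\end{itemize}

The next lemma goes back to \cite{BD}; see also \cite{PRRS} for this model of
the Hilbert square.

\begin{lemma}\label{l:hilb}
$X\cong\Hilb_2(S)$.
\end{lemma}

\begin{proof}
For $[\eta]\in X$, the annihilator of $B$ in $\wedge^2\bar V^*$ is the 2-space
$\ell=L\cap\wedge^2\bar V^*$. The line $\PP(\ell)$ is not contained in $S$, so
it meets the quadric $\Gr(2,\bar V^*)$ in a subscheme of length 2 of $S$. This
defines a morphism $X\to\Hilb_2(S)$. Conversely, a secant or tangent line of
$S$ lies in $\PP(\wedge^2V')$ for some 4-space $V'\subset V^*$. This space is
unique, because the line contains a tensor of rank 4. So the morphism is a
bijection between smooth varieties, hence an isomorphism.
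\end{proof}

\subsection{}\label{s:Q}
Fix $[\eta]\in X$, and let $Q=\PP(B)\cap\Gr(2,\bar V)$. Its points are the
4-spaces $U$ with $P\subset U\subset V$ and $\wedge^4U\subset B$. The Pl\"ucker
form is not zero on $\ell$, so it has rank at least 3 on $B=\ell^\perp$. Thus
$Q$ is an irreducible quadric surface. What follows applies equally to smooth
quadrics and to cones.

The space $M=W+T$ has dimension 13 and contains $\wedge^2U$ for every $U\in Q$.
Let $N$ be the bundle of rank 7 on $Q$ with fibers $M/\wedge^2U$. A splitting
$V=P\oplus\bar V$ gives
$$M=\wedge^2P\oplus(P\otimes\bar V)\oplus B,\qquad
N\cong R\oplus R\oplus(B\otimes\cO_Q)/\cO_Q(-1),$$
where $R$ is the quotient bundle with fibers $V/U$. If $h$ is the hyperplane
class, then $h^2=2$, $c_1(R)=h$ and $c_2(R)=1$. We obtain
\begin{equation}\label{e:chern}
\det N=\cO_Q(3),\qquad c_2(N)=4h^2+2c_2(R)=10.
\end{equation}
We also have
\begin{equation}\label{e:van}
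H^0(N^*)=0,\qquad H^0(N(-2))=0.
\end{equation}
The first equality holds because the spaces $\wedge^2U$ span $M$: the points of
$Q$ span $B$, and consequently the spaces $U$ span $V$. The second holds
because $Q$ is covered by lines, on which each summand of $N$ is globally
generated of degree 1.

\subsection{}\label{s:D}
The inclusion $W\subset M$ induces a map
$$u:W\otimes\cO_Q\to N.$$
Let $D\subset Q$ be the scheme defined by its maximal minors. The kernel of $u$
at $U$ is $W\cap\wedge^2U$. It has dimension at most 1, since every line in
$\PP(\wedge^2U)$ meets $G$. So $u$ is locally the direct sum of an identity
matrix of size 5 and a column $(s_1,s_2)^t$, and $D$ is given by $s_1=s_2=0$.

The kernel of $u|_D$ is a line subbundle of $W\otimes\cO_D$, and defines a
morphism $j:D\to\PP(W)$. If $w$ generates it locally, then $w\wedge w$ vanishes
nowhere and so generates $\wedge^4U$. In other words, the composite of $j$ with
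the morphism
$$\varphi:\PP(W)\to\PP(\wedge^4V),\qquad w\mapsto w\wedge w,$$
is the inclusion of $D$. Hence $j$ is a closed embedding. We denote its image
by $\Gamma=\Gamma_\eta$ and identify it with $D$, so that
$\cO_Q(1)|_D=\cO_\Gamma(2)$.

\begin{lemma}\label{l:finite}
For general $W$, the scheme $\Gamma_\eta$ is finite for every $[\eta]\in X$.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ contains an integral curve $C$. Since $w$ and $\eta$ both
lie in $\wedge^2U$, the rule $w\mapsto\eta\wedge w\in\wedge^4U$ defines a map
$\cO_C(-1)\to\cO_C(-2)$, which must be zero. So $C$ is the line $\PP(W_0)$,
where $W_0=W\cap T$, and $w\wedge w\in B$ for all $w\in W_0$.

We count the 2-spaces $W_0\subset T$ with this property, for fixed
$\eta=e_0\wedge e_1$ and $B$. If $w=c\eta+e_0\wedge b_0+e_1\wedge b_1$ with
$b_i\in\bar V$, then $w\wedge w=-2\eta\wedge b_0\wedge b_1$. So $W_0$ is
isotropic for the pencil of quadratic forms $\lambda(b_0\wedge b_1)$,
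$\lambda\in\ell$, on $T$. As $\ell$ contains a tensor of rank 4, the pencil has
a member $q$ of rank 8. In particular its base locus $Z\subset T$ has pure
dimension 7. The $q$-orthogonal of any component of $Z$ has dimension at most
3, so the $q$-orthogonal pairs in $Z\times Z$ form a set of dimension at most
13. Hence $W_0$ depends on at most $13-4=9$ parameters.

Finally, $W$ is determined by $[\eta]$, $B$, $W_0$ and a splitting of
$M/W_0\to B$. This gives at most $8+8+9+28=53$ parameters, whereas
$\dim\Gr(6,\wedge^2V)=54$.
\end{proof}

We shrink $\cE$ so that the lemma applies at all of its points.

\begin{proposition}\label{p:ten}
For every $[\eta]\in X$, the scheme $\Gamma=\Gamma_\eta$ has the following
properties.
\begin{enumerate}
\item[(i)] It is a local complete intersection of length $10$.
\item[(ii)] It determines $[\eta]$.
\item[(iii)] There is a linear form $\tau$ on $H^0(\cO_\Gamma(3))$, zero on no
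nonzero $\cO_\Gamma$-submodule, such that $f(g)=\tau(g|_\Gamma)$ for all
$g\in\Sym^3W^*$.
\item[(iv)] It imposes independent conditions on quadrics, hence on cubics.
\end{enumerate}
\end{proposition}

\begin{proof}
The surface $Q$ is a hypersurface in $\PP^3$ and $D$ is finite, so $s_1,s_2$ is
a regular sequence and $D$ is a local complete intersection. Its length is
$c_2(N)=10$ by Porteous' formula \cite[Theorem 14.4]{Fu}. This is (i).

By the local form of $u$ and \eqref{e:chern}, the maximal minors give a
resolution
\begin{equation}\label{e:res}
0\to W\otimes\cO_Q\to N\to\cI_D(3)\to0.
\end{equation}
Since $\omega_Q=\cO_Q(-2)$, applying $\mathcal Hom(-,\cO_Q(1))$ yields the
exact sequence
\begin{equation}\label{e:dual}
0\to\omega_Q\to N^*(1)\to W^*\otimes\cO_Q(1)\to\omega_D\to0.
\end{equation}
The cokernel of the transpose of $u$ is $\cO_\Gamma(1)$, by the definition of
$j$. So $\omega_D=\cO_\Gamma(3)$, and the last map of \eqref{e:dual} is
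multiplication. Twist \eqref{e:res} by $\cO_Q(-2)$ and \eqref{e:dual} by
$\cO_Q(-1)$. From \eqref{e:van} and the vanishing of all $H^1(\cO_Q(k))$ we
find that the restriction maps
$$B^*\to H^0(\cO_\Gamma(2)),\qquad W^*\to H^0(\cO_\Gamma(1))$$
are injective. In particular $\varphi(\Gamma)=D$ spans $\PP(B)$. Moreover
\begin{equation}\label{e:P}
P=\{v\in V\mid v\wedge B=0\},
\end{equation}
because a nonzero vector of $\bar V$ kills only a 3-dimensional subspace of
$\wedge^2\bar V$. This proves (ii).

Let $\tau:H^0(\omega_D)\to H^2(\omega_Q)=\C$ be the trace map. By duality on
$D$ it vanishes on no nonzero submodule, and it defines a perfect pairing of
the 10-dimensional spaces $H^0(\cO_\Gamma(1))$ and $H^0(\cO_\Gamma(2))$. Up to
sign, $\tau$ is the composite of the two connecting maps of \eqref{e:dual}, so
it kills the image of $W^*\otimes B^*$. Comparing dimensions, we get
$$B^*=(W^*)^\perp\subset H^0(\cO_\Gamma(2)).$$
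But this subspace $B^*$ is $I_2|_\Gamma$, since $\varphi$ is defined by $I_2$.
So the linear form $g\mapsto\tau(g|_\Gamma)$ kills $I_3|_W$, and equals $cf$
for some $c\in\C$.

Let $E$ be the image of $\Sym^2W^*$ in $H^0(\cO_\Gamma(2))$. If $c=0$, then
$E\subset(W^*)^\perp$ has dimension at most 4. This is impossible: if $x$ is a
linear form vanishing nowhere on $\Gamma$, then $xW^*\subset E$ has dimension
6. So $c\ne0$, and (iii) follows after rescaling $\tau$. By \eqref{e:gor}, $E$
now maps onto $H^0(\cO_\Gamma(2))/B^*=W$. As $E$ contains $B^*$, we get (iv).
\end{proof}

The relation $B^*=(W^*)^\perp$ says that $D$ is the Gale transform of $\Gamma$,
in the sense of \cite{EP}. That this transform lies on a quadric, for general
$\Gamma$, was observed in \cite[\S2]{RV}.

\subsection{}\label{s:family}
The construction of \ref{s:D} works in families over $\cX$. The resulting
family is flat, since $s_1,s_2$ is a regular sequence on each quadric. So
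$\Gamma_\eta$ defines a morphism $\cX\to\Hilb_{10}(\PP(W))$.

If we fix $\eta$ and $B$ and choose the embedding $W\to M$ generally, then $D$
is reduced, by Bertini's theorem for the bundle $N$ generated by $M$. So the
reduced schemes form a nonempty open subset of $\cX$. Shrinking $\cE$ a last
time, we assume that this subset meets every fiber $X$.

\section{The variety of presentations as a sum of ten cubes}

\subsection{}
For any cubic $F=Z(f)$ with $f\in\Sym^3W$, the variety $VSP(F,10)$ is the
closure in $\Hilb_{10}(\PP(W))$ of the set of reduced schemes
$\{[l_1],\dots,[l_{10}]\}$ with $f\in\langle l_1^3,\dots,l_{10}^3\rangle$.

Let $H\subset\Hilb_{10}(\PP(W))$ be the open set of local complete
intersections that impose independent conditions on cubics. Finite local
complete intersections are unobstructed and smoothable, so $H$ is smooth and
irreducible of dimension 50. Consider the incidence (cf.\ \cite{IR,RV})
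$$\cV=\{(\Gamma,[f])\in H\times\PP(\Sym^3W)\mid
f\text{ kills every cubic containing }\Gamma\}.$$
For reduced $\Gamma$, the condition means that $f$ lies in the span of the ten
cubes. As a $\PP^9$-bundle over $H$, the variety $\cV$ is smooth and
irreducible of dimension 59. Let $\overline\cV$ be its closure in
$\Hilb_{10}(\PP(W))\times\PP(\Sym^3W)$, and let $\pi$ and $\bar\pi$ be the
projections of $\cV$ and $\overline\cV$ to $\PP(\Sym^3W)=\PP^{55}$.

\begin{theorem}\label{t:K3}
If $S$ is a general $K3$ surface of genus $8$, then
$$VSP(F(S),10)\cong\Hilb_2(S).$$
\end{theorem}

By \ref{p:ten} and \ref{s:family}, the pairs $(\Gamma_\eta,[f])$ define a
morphism $\gamma:\cX\to\cV$. It lies over $a:\cE\to\PP^{55}$, and it is
injective on each fiber $X$. We need two lemmas on $\pi$.

\begin{lemma}\label{l:smooth}
The morphism $\pi$ is smooth at every point of $\gamma(\cX)$.
\end{lemma}

\begin{proof}
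Let $g$ be a cotangent vector that annihilates the image of $d\pi$ at such a
point $(\Gamma,[f])$. Since $\cX\to\cE$ is smooth, this image contains the
image of $da$. By Lemma \ref{l:conormal}, $g$ is a multiple of the equation of
the smooth cubic $F'$. To conclude that $g=0$, we show that $g$ is singular at
the points of $\Gamma$, as in Terracini's lemma.

Varying $f$ with $\Gamma$ fixed shows that $g|_\Gamma=0$. Next choose an affine
chart $\C^5\supset\Gamma$, and regard cubics as polynomials on it. For a
polynomial $p$ and a vector $v\in\C^5$, the map $\Phi_t(y)=y+tp(y)v$ embeds
$\Gamma$ when $t$ is small. Define $f_t$ by
$f_t(g')=\tau((g'\circ\Phi_t)|_\Gamma)$, with $\tau$ as in \ref{p:ten}. Then
$(\Phi_t(\Gamma),[f_t])$ is a curve in $\cV$, so
$$0=\dot f_0(g)=\tau\bigl((p\,\partial_vg)|_\Gamma\bigr).$$
Since $p$ is arbitrary, \ref{p:ten}(iii) gives $\partial_vg|_\Gamma=0$.
\end{proof}

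\begin{lemma}\label{l:irred}
The general fiber of $\pi$ is nonempty and irreducible.
\end{lemma}

\begin{proof}
We single out a component by constructing presentations of $f$ from its
partials of rank 4. Let
$$\cY=\{([p],[f])\in\PP(W^*)\times\PP^{55}\mid
\partial_pf\in\Sym^2W\text{ has rank }4\}.$$
Each map $\partial_p:\Sym^3W\to\Sym^2W$ is onto. So $\cY$ is smooth and
irreducible, and a general $f$ has no partial of rank at most 3, this being a
condition of codimension 6. The general fiber $\cY_f$ is therefore smooth, and
is the intersection of a $\PP^5$ with the 17-dimensional irreducible variety of
quadrics of rank at most 4 in $\PP^{20}$. The intersection of an irreducible
projective variety of dimension $n$ with any linear space of codimension less
than $n$ is nonempty and connected \cite[Theorem 3.3.3]{La}. So $\cY_f$ is
irreducible. (It is the singular surface of the Hessian, cf.\ \cite{BFP}.)

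Take a general point of $\cY$. Let $W_5=\ker p$, let $W_4\subset W$ be the
4-space with $\partial_pf\in\Sym^2W_4$, and let $W_3=W_4\cap W_5$, which has
dimension 3. Then $f$ is a general element of the 45-dimensional space
$$\partial_p^{-1}(\Sym^2W_4)=\Sym^3W_5+\Sym^3W_4.$$
We apply two known canonical forms.
\begin{itemize}
\item A general element of $\Sym^3W_5/\Sym^3W_3$ is uniquely a sum of five
cubes. This is Reichstein's theorem \cite{Rei}, \cite[Theorem 1.3]{Rez}. The
cubes are found by diagonalizing the pencil of partials along $W_3^\perp$.
\item A general element of $\Sym^3W_4$ is uniquely a sum of five cubes. This is
Sylvester's pentahedral theorem \cite[Theorem 9.4.1]{Do}.
\end{itemize}
Apply the first to $f$ modulo $\Sym^3W_4$, and the second to the remainder. We
find a presentation
$$f=l_1^3+\dots+l_{10}^3,\qquad l_1,\dots,l_5\in W_5,\quad
l_6,\dots,l_{10}\in W_4,$$
whose summands are unique up to order. These $l_i$ depend on 45 parameters, so
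they are general in $W_5$ and $W_4$, and any four of them are independent. Each
of the ten points is then separated from the other nine by three hyperplanes,
so they form a point of $H$. We have defined a rational map
$\sigma:\cY\dashrightarrow\cV$ over $\PP^{55}$.

Let $k$ be the function field of $\PP^{55}$. The generic fiber $\cV_k$ is
smooth and irreducible. So the components of $\cV_{\bar k}$ are disjoint, and
the Galois group permutes them transitively. Since $\cY_{\bar k}$ is
irreducible, $\sigma$ maps it into exactly one component. Since $\sigma$ is
defined over $k$, this component is Galois invariant. Hence it is the only one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:K3}]
The general fiber of $\bar\pi$ is the closure of that of $\pi$, so it is
connected by Lemma \ref{l:irred}. Now $\overline\cV$ is irreducible and
projective, and $\PP^{55}$ is normal. By Stein factorization, \emph{every}
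fiber of $\bar\pi$ is connected.

Let $F(S)=Z(f)$. By Lemma \ref{l:smooth}, the fiber $\bar\pi^{-1}[f]$ is smooth
of dimension 4 along $\gamma(X)$. An injective holomorphic map between
manifolds of the same dimension is an open embedding. So $\gamma(X)\cong X$ is
open in the fiber. It is also compact, and therefore
\begin{equation}\label{e:fiber}
\bar\pi^{-1}[f]=\gamma(X)\cong\Hilb_2(S),
\end{equation}
by Lemma \ref{l:hilb}.

Let $\Delta\subset\PP^{55}$ be the complement of the image of the closed set
consisting of $\overline\cV\setminus\cV$ and the critical points of $\pi$. It
is Zariski open, and it contains $[f]$ by \eqref{e:fiber} and Lemma
\ref{l:smooth}. Over $\Delta$ the morphism $\pi$ is smooth and projective, with
connected 4-dimensional fibers.

We claim that \emph{a fiber over $\Delta$ which contains a reduced scheme is
the $VSP$ of the corresponding cubic}. The reduced schemes are dense in such a
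fiber, so we need only see that every presentation of the cubic belongs to $H$.
If one did not, the cubic would be a combination of at most nine independent
cubes. Completing these by general points would give a family of dimension at
least 5 in the fiber, which is impossible. By \ref{s:family}, the claim applies
to the fiber \eqref{e:fiber}.
\end{proof}

\begin{remark}
The two other models of $VSP(F(S),10)$ in \cite{IR} follow. The span of
$\varphi(\Gamma_\eta)$ is $\PP(B)$, and \eqref{e:P} recovers $P$ as the kernel
of a map of constant rank. So taking this span embeds $VSP(F(S),10)$ in
$\Gr(4,\wedge^4V)$. Also, $\Hilb_2(S)$ is isomorphic to the variety of lines in
the Pfaffian cubic $F'$ by \cite{BD}, and hence so is $VSP(F(S),10)$.
\end{remark}

\begin{theorem}\label{t:general}
If $F$ is a general cubic $4$-fold, then $VSP(F,10)$ is a smooth projective
irreducible symplectic $4$-fold. It is a deformation of $\Hilb_2(S)$, where $S$
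is a $K3$ surface of genus $8$.
\end{theorem}

\begin{proof}
The pairs with $\Gamma$ reduced are dense in $\cV$. By the claim above,
$VSP(F,10)$ is thus the general fiber of the smooth projective family
$\pi^{-1}(\Delta)\to\Delta$, and $\Hilb_2(S)$ is one of its fibers. The latter
is simply connected, and its space of holomorphic 2-forms is spanned by a
symplectic form \cite[\S6]{Be}. The fundamental group and the Hodge numbers are
constant in the family. So every fiber is simply connected, and the 2-forms on
the fibers form a line bundle on $\Delta$. By properness, a local generator of
this bundle is symplectic on all fibers over a nonempty Zariski open set.
\end{proof}

\begin{problem}
Does the symplectic form pull back to zero under the map
$\sigma:\cY_f\dashrightarrow VSP(F,10)$ of Lemma \ref{l:irred}?
\end{problem}

\begin{thebibliography}{PRRS}

\bibitem[Be]{Be} A. Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la
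premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983),
755--782.

\bibitem[BD]{BD} A. Beauville and R. Donagi, \emph{La vari\'et\'e des droites
d'une hypersurface cubique de dimension 4}, C. R. Acad. Sci. Paris S\'er. I 301
(1985), 703--706.

\bibitem[Bo]{Bo} R. Bott, \emph{Homogeneous vector bundles}, Ann. of Math. 66
(1957), 203--248.

\bibitem[BFP]{BFP} D. Bricalli, F. F. Favale and G. P. Pirola, \emph{On the
Hessian of cubic hypersurfaces}, arXiv:2305.10871.

\bibitem[Do]{Do} I. Dolgachev, \emph{Classical algebraic geometry: a modern
view}, Cambridge University Press, 2012.

\bibitem[EP]{EP} D. Eisenbud and S. Popescu, \emph{The projective geometry of
the Gale transform}, J. Algebra 230 (2000), 127--173.

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer,
1998.

\bibitem[IR]{IR} A. Iliev and K. Ranestad, \emph{$K3$ surfaces of genus 8 and
varieties of sums of powers of cubic fourfolds}, Trans. Amer. Math. Soc. 353
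(2001), 1455--1468.

\bibitem[IR2]{IR2} A. Iliev and K. Ranestad, \emph{Addendum to ``$K3$ surfaces
of genus 8 and varieties of sums of powers of cubic fourfolds''},
arXiv:math/0611533.

\bibitem[Je]{Je} J. Jelisiejew, \emph{VSPs of cubic fourfolds and the
Gorenstein locus of the Hilbert scheme of 14 points on $\mathbb A^6$},
arXiv:1611.04345.

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I},
Springer, 2004.

\bibitem[Mu]{Mu} S. Mukai, \emph{Curves, $K3$ surfaces and Fano 3-folds of
genus $\le10$}, in: Algebraic geometry and commutative algebra, Vol. I,
Kinokuniya, 1988, 357--377.

\bibitem[PRRS]{PRRS} B. Piroddi, \'A. D. R\'{\i}os Ortiz, A. Rojas and J. Song,
\emph{Coble type hypersurfaces and hyperk\"ahler fourfolds}, arXiv:2606.10884.

\bibitem[RV]{RV} K. Ranestad and C. Voisin, \emph{Variety of power sums and
divisors in the moduli space of cubic fourfolds}, Doc. Math. 22 (2017),
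455--504.

\bibitem[Rei]{Rei} B. Reichstein, \emph{On expressing a cubic form as a sum of
cubes of linear forms}, Linear Algebra Appl. 86 (1987), 91--122.

\bibitem[Rez]{Rez} B. Reznick, \emph{Some new canonical forms for polynomials},
Pacific J. Math. 266 (2013), 185--220; arXiv:1203.5722.

\end{thebibliography}
\end{document}
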